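\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Counting compact center-stable submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partial hyperbolicity, center-stable submanifolds, Hausdorff distance}
\subjclass{37D30, 37C70}

\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\inv}{^{-1}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\begin{abstract}
We give an elementary proof of Hammerlindl's theorem that a partially
hyperbolic diffeomorphism has only finitely many compact center-stable
submanifolds. The proof uses shortest geodesics and the pigeonhole
principle, and needs no invariant manifold theory.
\end{abstract}

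\maketitle

\section{Introduction}

The center-stable bundle of a partially hyperbolic diffeomorphism need not
integrate to a foliation, but it can have compact integral submanifolds.
Rodriguez Hertz, Rodriguez Hertz, and Ures found an example on the 3-torus
\cite{RRUexample}, and Hammerlindl built others, including examples in higher
dimensions \cite{HamConstructing}. In dimension three, the systems with such
submanifolds were classified by Hammerlindl and Potrie \cite{HP}.

In every dimension, these submanifolds are finite in number and periodic.
This was proved by Hammerlindl \cite{Ham}, and was used recently by Ures and
Yu in their study of systems on the 4-torus \cite{UY}. The proof in
\cite{Ham}, which is the only earlier one we know of, rests on the invariant
manifold theory of Hirsch, Pugh, and Shub \cite{HPS}.

This note derives the theorem directly from the definition of partial
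hyperbolicity. A shortest path from a submanifold to a point leaves the
submanifold at a right angle. In a suitable metric, a short path of this kind
leaving a center-stable submanifold is almost tangent to the unstable bundle,
so the inverse of the diffeomorphism shortens it. The inverse is therefore a
local contraction, for Hausdorff distance, of the collection of compact
center-stable submanifolds. It is also a bijection of this totally bounded
collection, and this forces the collection to be finite.

\section{Statement of results}

Throughout, $M$ is a closed connected manifold and $f:M \to M$ is a $C^1$
diffeomorphism. We call $f$ \emph{partially hyperbolic} if $TM$ is the direct
sum of non-zero continuous $Df$-invariant subbundles $\Es$, $\Ec$, $\Eu$ and,
in some Riemannian metric,
\[
    \|Df v^s\| < \|Df v^c\| < \|Df v^u\|
    \quad\text{and}\quad
    \|Df v^s\| < 1 < \|Df v^u\|
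\]
whenever $v^s$, $v^c$, $v^u$ are unit vectors of the respective subbundles
based at a common point.

Write $\Ecs = \Ec \oplus \Es$. A \emph{center-stable submanifold}, or
\emph{$cs$-submanifold}, is a non-empty $C^1$ immersed submanifold without
boundary whose tangent space at each point $y$ is $\Ecs(y)$. We regard these
submanifolds as subsets of $M$. They need not be connected, and they are
allowed to intersect one another.

The following are Theorems 2.1 and 2.2 of \cite{Ham}.

\begin{thm}[Hammerlindl] \label{thm:finite}
    If $f$ is partially hyperbolic, then the collection of its compact
    $cs$-submanifolds is finite.
\end{thm}

\begin{thm}[Hammerlindl] \label{thm:periodic}
    If $f$ is partially hyperbolic and $S$ is a compact $cs$-submanifold,
    then $f^k(S) = S$ for some $k \ge 1$.
\end{thm}

Both are proved in section \ref{sec:finite}. Applied to $f\inv$, they give the
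corresponding facts for center-unstable submanifolds.

\medskip

Hammerlindl notes that the theorems remain true for weakly partially
hyperbolic systems. Our proof covers this case, and it needs neither
domination nor a manifold structure on the sets being counted. Call a subset
of $M$ a \emph{$cs$-set} if it is non-empty, compact, and a union of
$cs$-submanifolds. These submanifolds need not be compact or complete.

\begin{thm} \label{thm:sets}
    Suppose that $TM = \Ecs \oplus \Eu$ is any splitting into non-zero
    continuous $Df$-invariant subbundles, with $\|Df v\| > 1$ for all unit
    vectors $v \in \Eu$. Then there are finitely many $cs$-sets, and each is
    periodic.
\end{thm}

For instance, a foliation tangent to $\Ecs$, invariant or not, has finitely
many closed saturated sets. Theorem \ref{thm:sets} is proved in section
\ref{sec:sets}. We do not revisit the results of \cite{Ham} on existence,
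regularity, and disjointness.

\bigskip

The closest earlier arguments are those of \cite{RRUleaves} and \cite{Ham}.
In \cite[Proposition 2.2]{RRUleaves}, compactness for Hausdorff distance is
used to find two nearby iterates of a center-unstable torus, and from them a
periodic torus. Hammerlindl develops this idea in \cite[Section 3]{Ham}. He
compares Hausdorff distance with distance along the unstable foliation,
iterates a submanifold until it has a large tubular neighbourhood made of
unstable discs, and applies the fiber contraction theorem of \cite{HPS} to
construct periodic $C^0$ submanifolds nearby. A uniqueness statement for these
gives periodicity, and periodicity is then used to prove finiteness.

From those papers we keep the idea of playing normal contraction against
compactness for Hausdorff distance. The other steps, and the unstable
foliation itself, are replaced by the length estimate in lemma
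\ref{lemma:contract}. No submanifold has to be constructed, and periodicity
comes last. The concluding pigeonhole argument is borrowed from topological
dynamics, where it is used to prove Schwartzman's theorem that a compact
metric space with a positively expansive homeomorphism is finite \cite{Sch};
see in particular the proof of Coven and Keane \cite{CK}. The change of metric
in lemma \ref{lemma:metric} is also a standard device. None of the works cited
here is needed to follow the proof, which assumes only basic facts about
geodesics.

\section{Finiteness} \label{sec:finite}

Let $f$ be partially hyperbolic. As $\Ecs$ is invariant, $f$ permutes the
compact $cs$-submanifolds. This collection does not depend on the Riemannian
metric, so we begin by choosing a convenient one.

\begin{lemma} \label{lemma:metric}
    There are a smooth Riemannian metric on $M$ and constants $0 < \lam < 1$
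    and $r > 0$ such that every unit speed geodesic $\gamma$ with
    $\gamma'(0) \perp \Ecs$ satisfies
    \[
        \|Df\inv \gamma'(t)\| < \lam
        \quad\text{for all } t \in [0,r].
    \]
\end{lemma}

\begin{proof}
    Keep the given inner products on $\Ecs$ and on $\Eu$, and declare the two
    bundles to be orthogonal. In this continuous metric, $(\Ecs)^\perp = \Eu$
    and $Df\inv$ shortens every non-zero vector of $\Eu$. By compactness, there
    is $0 < \lam < 1$ such that
    \[
        \|Df\inv v\| < \lam
        \quad\text{for all unit vectors } v \perp \Ecs.
    \]
    The norm and the bundle $(\Ecs)^\perp$ vary continuously with the metric,
    so this strict inequality on a compact set survives any sufficiently
    $C^0$-small change of metric. Fix a smooth metric for which it holds.

    In the unit tangent bundle, the compact set $\{v : v \perp \Ecs\}$ now
    lies in the open set $\{v : \|Df\inv v\| < \lam\}$. The geodesic flow is
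    continuous, and so keeps the first set inside the second for some interval
    of time $[0,r]$.
\end{proof}

All distances are measured in this metric from now on. Recall that Hausdorff
distance,
\[
    d_H(S,T) = \max\Big\{ \sup_{x \in S} \dist(x,T),\
                          \sup_{x \in T} \dist(x,S) \Big\},
\]
is positive whenever $S$ and $T$ are distinct non-empty compact sets.

\begin{lemma} \label{lemma:contract}
    Any two compact $cs$-submanifolds $S$ and $T$ with $d_H(S,T) \le r$ satisfy
    \[
        d_H\big(f\inv(S), f\inv(T)\big) \le \lam\, d_H(S,T).
    \]
\end{lemma}

\begin{proof}
    Take $x \in S$ and put $\ell = \dist(x,T)$, so that
    $\ell \le d_H(S,T) \le r$. As $S$ and $T$ play symmetric roles, it is
    enough to show that
    \[
        \dist\big(f\inv(x), f\inv(T)\big) \le \lam \ell.
    \]
    We may assume $\ell > 0$. Let $y$ be a point of $T$ nearest to $x$, and
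    let $\gamma : [0,\ell] \to M$ be a minimizing unit speed geodesic from $y$
    to $x$.

    The vector $\gamma'(0)$ is orthogonal to $T$. We recall the reason, since
    $T$ is only $C^1$. For small $\ep > 0$, the function
    $\dist(\gamma(\ep), \cdot\,)$ is smooth near $y$, and by the Gauss lemma
    its gradient at $y$ is $-\gamma'(0)$. Its restriction to $T$ has a minimum
    at $y$, because a point of $T$ closer than $\ep$ to $\gamma(\ep)$ would be
    closer than $\ell$ to $x$. Hence the gradient is orthogonal to
    $T_y T = \Ecs(y)$.

    By lemma \ref{lemma:metric}, the path $f\inv \circ \gamma$, which joins
    $f\inv(T)$ to $f\inv(x)$, has length
    \[
        \int_0^\ell \|Df\inv \gamma'(t)\| \, dt \le \lam \ell. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:finite}]
    Cover $M$ by sets $U_1, \ldots, U_m$ of diameter at most $r$. We show that
    there are at most $2^m$ compact $cs$-submanifolds. Suppose instead that
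    $S_0, \ldots, S_{2^m}$ are distinct ones, and choose $n \ge 1$ with
    \[
        \lam^n r < \min_{i \ne j} d_H(S_i, S_j).
    \]
    By the pigeonhole principle, there are $i \ne j$ such that $f^n(S_i)$ and
    $f^n(S_j)$ meet exactly the same members of the cover. Every point of
    either set then lies in some $U_k$ which meets the other, and so
    \[
        d_H\big(f^n(S_i), f^n(S_j)\big) \le r.
    \]
    Applying lemma \ref{lemma:contract} $n$ times gives
    $d_H(S_i,S_j) \le \lam^n r$, contrary to the choice of $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:periodic}]
    By theorem \ref{thm:finite}, the map $S \mapsto f(S)$ is a permutation of
    a finite set, and so has finite order.
\end{proof}

\section{Unions of submanifolds} \label{sec:sets}

It remains to check that section \ref{sec:finite} used no more than the
hypotheses of theorem \ref{thm:sets}.

\begin{proof}[Proof of theorem \ref{thm:sets}]
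    The proof of lemma \ref{lemma:metric} requires only that the splitting
    $\Ecs \oplus \Eu$ is continuous and that $\Eu$ is invariant and expanded.

    Lemma \ref{lemma:contract} holds for $cs$-sets $S$ and $T$. Indeed, the
    manifold structure of $T$ was used only to show that
    $\gamma'(0) \perp \Ecs(y)$. If $T$ is a $cs$-set, there is a
    $cs$-submanifold $D$ with $y \in D \subset T$. The restriction of
    $\dist(\gamma(\ep), \cdot\,)$ to $D$ has a minimum at $y$, so $\gamma'(0)$
    is orthogonal to $T_y D = \Ecs(y)$, as required.

    Finally, $f$ permutes the $cs$-sets because $\Ecs$ is invariant. The
    pigeonhole argument therefore shows that there are at most $2^m$ of them,
    and it follows that each is periodic.
\end{proof}

\end{document}
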